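\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,dsfont,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\one}{\mathds{1}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\Remark}{\medskip\noindent\textbf{Remark.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Commuting transfer operators in\\[.2cm] singly generated planar algebras}
\\[1cm]
{\large\textbf{Abstract}}
\end{center}
Poncini and Rasmussen showed that a singly generated planar algebra underlying a homogeneous Yang--Baxter integrable model must be a Yang--Baxter relation planar algebra. We reach the same conclusion without assuming any local relation: it is enough that the transfer operators commute on three strands. Apart from one exceptional algebra, we also find all curves of $R$-operators with this property. They are explicit lines and conics. On each of them, the transfer operators commute on any number of strands and are polynomials in one of their own values. For shaded planar algebras, we obtain the corresponding characterisation for inhomogeneous models with a regular point.

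\tableofcontents

\section{Introduction}

A lattice model is usually shown to be integrable by passing from local relations, chiefly the Yang--Baxter equation (YBE), to the commutativity of its transfer operators. These relations are only sufficient conditions. A classification of their solutions therefore leaves open whether there are commuting transfer operators of some other origin. Here, we settle this question for the homogeneous models built from singly generated planar algebras.

Recall that a subfactor planar algebra $A$ \cite{Jones99} is \textit{singly generated} \cite{BJ00} if $\dim A_1=1$, $\dim A_2=3$, and $A_2$ generates $A$. Liu \cite{Liu15} proved that those which are \textit{Yang--Baxter relation} (YBR) planar algebras are of Fuss--Catalan (FC), Birman--Wenzl--Murakami (BMW), or what is now called Liu type. To an element $R\in A_2$, Poncini and Rasmussen \cite{PR22,PR23} attach the \textit{homogeneous transfer operator}
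\begin{equation}\label{Tn}
 T_n(R)=\tau(R_n\cdots R_2R_1R_1R_2\cdots R_n)\in A_n,
\end{equation}
where $R_i$ acts on strands $i,i+1$, and $\tau$ closes the last strand on the right. The main theorem of \cite{PR23} says that $A$ encodes such a model, with commutativity deriving from generalised YBEs, inversion identities and boundary YBEs, precisely when $A$ is YBR. The models in question are the Baxterisations of \cite{DiF98,CGX91} and a new one for the Liu algebra.

We drop all of these local relations. In the unshaded case, $A_2$ is spanned by $\one$, the Temperley--Lieb (TL) generator $e$, and an element $s$ with rotation eigenvalue $\epsilon$ and $s^2=\one-e/\delta+\alpha s$, where $\delta$ is the loop weight. We say that $A$ is \textit{of braid type} if $s_1s_2s_1-s_2s_1s_2$ is a combination of diagrams containing at most two copies of $s$. This implies that $A$ is YBR. Conversely, by Liu's classification, a YBR planar algebra with an unshaded description has one of braid type, see Section~\ref{Sec:YBR}.

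A model $u\mapsto R(u)$, with $T_n(u):=T_n(R(u))$, is called \textit{proper} if it has at least $37$ pairwise non-proportional values $R(u)$ outside $\Span\{\one,e\}$ for which $T_3(u)$ is not a scalar. No continuity is required. If $R$ is holomorphic on a connected open set, this simply means that the model is non-specious and encoded by $A$, in the terminology of \cite{PR23}, and that $T_3$ is not always a scalar.

\begin{thm}\label{thm:1}
For an unshaded singly generated planar algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some proper homogeneous model satisfies $[T_3(u),T_3(v)]=0$ for all $u,v$.
\item[(ii)] Some proper homogeneous model satisfies $[T_n(u),T_n(v)]=0$ for all $u,v$ and all $n$.
\item[(iii)] $A$ is of braid type.
\end{enumerate}
In particular, if $A$ is not YBR, then it admits no proper homogeneous integrable model of any kind.
\end{thm}

The width $3$ is optimal because $A_2$ is commutative. We can also list the models. By a \textit{commuting curve}, we mean an irreducible algebraic curve in $\Pbb(A_2)$, other than the TL line $\Pbb(\Span\{\one,e\})$, on which the operators $T_3(R)$ commute and are not all scalars.

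\begin{thm}\label{thm:2}
Let $A$ be of braid type, with $(\delta,\epsilon)\neq(2,1)$.
\begin{enumerate}
\item[(a)] If $\epsilon=\pm1$, put $d=\epsilon\delta$ and $R=a\one+\epsilon be+cs$. The commuting curves are the components of the two conics
\begin{equation}\label{Gamma}
 \Gamma_p:=(d-2)ab-(\alpha+p)(a+b)c-\big(\alpha p+\tfrac1d\big)c^2=0,\qquad p^2=\alpha p+1.
\end{equation}
\item[(b)] If $\epsilon=\pm\mathrm{i}$, put $R=a\one+be+cs$. The commuting curves are the two lines $c=\pm\delta b$.
\end{enumerate}
On each of these curves, the operators $T_n(R)$ commute for every $n$.
\end{thm}

In \cite{PR23}, the transfer operators are shown to be polynomial in a single algebra element for restricted algebra parameters and spectral parameters. The authors expect the spectral domain not to be maximal, and they leave open the choice of a generator. The next result addresses both points.

\begin{thm}\label{thm:3}
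Let $C$ be one of the curves in Theorem~\ref{thm:2}, and fix $n$. For all but finitely many points $R_0\in C$, we have $T_n(R)\in\Cbb[T_n(R_0)]$ for every $R\in C$.
\end{thm}

Finally, we allow shadings and inhomogeneities. A \textit{checkerboard model} is a pair $R_\pm(u)\in A_{2,\pm}$, with $R_+$ inserted at the odd and $R_-$ at the even positions of \eqref{Tn}. We call it \textit{regular} if $R_\pm$ are holomorphic near $u=0$ with $R_\pm(0)=\one$, neither of them takes only scalar values, and at least one of them leaves the TL subalgebra.

\begin{thm}\label{thm:4}
A shaded singly generated planar algebra is YBR if and only if it has a regular checkerboard model with $[T_4(u),T_4(v)]=0$ for all $u,v$. In that case, it has one whose transfer operators commute for all $n$.
\end{thm}

Treating commutativity on a small lattice as a system of algebraic equations is an old idea, see \cite{LM86}. The proof of Theorem~\ref{thm:4} passes through a form of the Reshetikhin condition \cite{KS82}. For periodic spin chains with diagonalisable hamiltonian, Sanatani, Shiraishi and Ishii \cite{SSI26} recently proved that this condition produces a regular solution of the YBE. Their theorem starts from a nearest-neighbour hamiltonian on a tensor product and is not used here. In Theorem~\ref{thm:1}, neither a regular point nor a hamiltonian is assumed to exist.

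Section~\ref{Sec:Alg} describes the algebra $A_3$ and gives a test for braid type. Section~\ref{Sec:Bax} establishes commutativity on the listed curves, and Section~\ref{Sec:Curves} shows that there are no others. Shaded algebras are treated in Section~\ref{Sec:Shaded}, and polynomial integrability in Section~\ref{Sec:Pol}. Section~\ref{Sec:Disc} indicates the limits of the results. Multiples of $\one$ are often written as scalars, and $\{x,y\}=xy+yx$.

\section{Singly generated planar algebras}\label{Sec:Alg}

\subsection{Defining relations}

Let $A$ be unshaded and singly generated. By \cite[Section 3]{PR23}, $\delta>1$ and $A_2$ is commutative, with a basis $\{\one,e,s\}$ such that every cap annihilates $s$ and
\begin{equation}\label{rels}
 s_i^2=\one-\tfrac1\delta e_i+\alpha s_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad
 s_ie_{i\pm1}e_i=\epsilon^{\mp1}s_{i\pm1}e_i .
\end{equation}
Here, $\epsilon^4=1$, and $\alpha=0$ if $\epsilon^2=-1$. The two minimal projections orthogonal to $e$ have positive trace, so we may take $s^*=s$ and $\alpha$ real. The closure $\tau:A_{n+1}\to A_n$ is an $A_n$-bimodule map with $\tau(\one)=\delta$, $\tau(e_n)=1$ and $\tau(s_n)=0$.

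We refer to $\epsilon^2=1$ as the \textit{even} case and to $\epsilon^2=-1$ as the \textit{odd} case. If $\epsilon=-1$, we replace $e_i$ and $\tau$ by their negatives. This changes $T_n$ by a sign and turns $(\delta,\epsilon)$ into $(-\delta,1)$ in the formulas above. Until Section~\ref{Sec:Shaded}, the loop weight is accordingly a real number $d$ with $|d|=\delta$, and either $\epsilon=1$, or $\epsilon=\pm\mathrm{i}$ and $d=\delta$. The full trace $\tr$ on $A_3$ is definite, with the sign of $d$.

Write $R=a\one+be+cs$ and $R^\pm=b\one+ae+\epsilon^{\pm1}cs$. The products $L=R^2=l_1\one+l_ee+l_ss$ and $M=R^+R^-=m_1\one+m_ee+m_ss$ have coefficients
\begin{equation}\label{lm}
\begin{aligned}
 l_1&=a^2+c^2,& l_e&=2ab+db^2-c^2/d,& l_s&=2ac+\alpha c^2,\\
 m_1&=b^2+c^2,& m_e&=2ab+da^2-c^2/d,& m_s&=(\epsilon+\epsilon^{-1})bc+\alpha c^2 .
\end{aligned}
\end{equation}
In the odd case, $m_s=0$. In the even case, we define $\Ec(B)=\tau(s_nBe_n)$ for $B\in A_n$, so that
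\[
 \Ec(\one)=0,\qquad \Ec(e_{n-1})=s_{n-1},\qquad \Ec(s_{n-1})=e_{n-1}-\tfrac1d+\alpha s_{n-1}.
\]

\begin{lem}\label{lem:closure}
For $B\in A_n$, we have $\tau(R_nBR_n)=m_1\tau(B)+m_eB+m_s\Ec(B)$.
\end{lem}
\begin{proof}
For $Y,Y'\in A_2$, the diagram $\tau(Y_nBY'_n)$ consists of $B$ with one element of $A_2$ attached to its two rightmost nodes. That element is a product of rotations of $Y$ and $Y'$, and it is read off by taking $B=e_{n-1}$. Since $R_2e_1R_2=R_1^+e_2R_1^-$, the pair $(R,R)$ gives $M$. The pairs $(e,e)$, $(\one,e)$ and, in the even case, $(s,e)$ give $\one$, $e$ and $s$. The corresponding operations are $\tau(B)$, $B$ and $\Ec(B)$.
\end{proof}

\subsection{The three-strand algebra}

The left ideal $\Vc=A_3e_1$ is isomorphic to $A_2$ as a vector space, with basis $v_1=e_1$, $v_2=e_2e_1$, $v_3=s_2e_1$. On it, $e_iv_3=s_1v_1=s_2v_2=0$ and
\begin{equation}\label{action}
\begin{aligned}
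 e_1v_1&=dv_1,& e_1v_2&=v_1,& s_1v_2&=\epsilon^{-1}v_3,& s_1v_3&=\epsilon(v_2-v_1/d)+\alpha v_3,\\
 e_2v_2&=dv_2,& e_2v_1&=v_2,& s_2v_1&=v_3,& s_2v_3&=v_1-v_2/d+\alpha v_3.
\end{aligned}
\end{equation}
Define a hermitian form by $v^*v'=\langle v,v'\rangle e_1$. The vectors $v_\pm=v_1\pm v_2$ and $v_3$ are orthogonal, with square norms $2(d\pm1)$ and $d-1/d$.

The two-sided ideal $\Ic$ generated by $e_1$ is isomorphic to $\mathrm{End}(\Vc)$. It is spanned by the elements $x_2e_1y_2$, and also by the elements $x_1e_2y_1$, with $x,y\in A_2$. By semisimplicity, $A_3=\Ic\oplus\Qc$, where we identify $\Qc$ with $A_3/\Ic$. As the minimal projection $e_1/d$ has trace $d$, the functional
\[
 \tr_\Qc=\tr-d\,\Tr_\Vc
\]
is a definite trace on $\Qc$. In particular, $\tr_\Qc\one=d(d^2-3)$ shows that $d^2\geq3$.

In $\Qc$, we have $s_i^2=1+\alpha s_i$. Put $X=s_1-s_2$. Then $X^2=2+\alpha(s_1+s_2)-\{s_1,s_2\}$ commutes with $s_1$ and $s_2$, and
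\begin{gather}
 s_2s_1s_2=(2+\alpha^2-X^2)s_2-s_1+\alpha,\qquad s_1s_2s_1-s_2s_1s_2=(3+\alpha^2-X^2)X,\label{tri}\\
 [s_1,s_2]^*[s_1,s_2]=X^2(4+\alpha^2-X^2).\label{comm}
\end{gather}
Define $\chi=3+\alpha^2-\lambda$, where
\begin{equation}\label{lambda}
 \lambda=\frac{1-d\alpha^2}{d(d-2)}\quad\text{(even case, $d\neq2$)},\qquad
 \lambda=\frac1{d^2}\quad\text{(odd case)}.
\end{equation}

\begin{lem}\label{lem:traces}
We have $\tr_\Qc X=0$. In the even case, $d\neq-2$, and $d=2$ implies that $\alpha^2=\frac12$ and that $X=0$ in $\Qc$. In all other cases, $\tr_\Qc X^4=\chi\,\tr_\Qc X^2$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:closure} gives $\tr(s_1s_2s_1s_2)=(\alpha^2-1/d)(d^2-1)$. Hence, $\tr X=0$ and
\[
 \tr X^2=2d(d^2-1),\qquad \tr X^4=(d^2-1)\big(6d-6/d+2\alpha^2(d+1)\big).
\]
By \eqref{action}, the eigenvalues of $X$ on $\Vc$ are $0,\pm\sqrt{2+2/d}$ in the even case and $0,\pm\sqrt2$ in the odd case. So $\tr_\Qc X=0$, and
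\begin{align*}
 \text{even:}&& \tr_\Qc X^2&=2(d+1)^2(d-2),& \tr_\Qc X^4&=\tfrac2d(d+1)^2\big(3(d-1)^2-4+\alpha^2d(d-1)\big),\\
 \text{odd:}&& \tr_\Qc X^2&=2d(d^2-3),& \tr_\Qc X^4&=\tfrac2d(3d^2-1)(d^2-3).
\end{align*}
This proves everything except $d\ne-2$. If $d=-2$, then $\varphi=-\frac12\tr_\Qc$ is a state on $\Qc$. The inequality $\varphi(X^2)^2\leq\varphi(X^4)$ gives $\alpha^2\geq\frac32$, whereas $0\le\varphi(s_1^2)=1-\alpha^2$.
\end{proof}

\subsection{Yang--Baxter relations}\label{Sec:YBR}

Let $\Wc=\Ic+\Span\{\one,s_1,s_2,s_1s_2,s_2s_1\}$. This is the span of $14$ diagrams: five TL diagrams, six diagrams with one $s$, and three with two. The YBR property \cite{Liu15} says that the products $x_1y_2z_1$ and the products $x_2y_1z_2$, with $x,y,z\in A_2$, span the same space. Both spaces contain $\Wc$, and each has just one further spanning element. Thus, $A$ is YBR exactly when
\begin{equation}\label{YBR}
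 \Wc+\Cbb\,s_1s_2s_1=\Wc+\Cbb\,s_2s_1s_2,
\end{equation}
while it is of braid type when $s_1s_2s_1-s_2s_1s_2\in\Wc$.

The description of $\Ic$ and $\Wc$, and the criterion \eqref{YBR}, apply equally to shaded algebras, with generators $s_\pm\in A_{2,\pm}$ used at alternate positions. Rotation by $\pi$ carries \eqref{YBR} from one shading to the other. The following observation goes back to the small-dimension classifications begun in \cite{BJ00}.

\begin{lem}\label{lem:dep}
Let $A$ be shaded or unshaded. If the $14$ diagrams satisfy a linear relation in which some diagram containing $s$ has nonzero coefficient, then $A$ is YBR.
\end{lem}
\begin{proof}
Up to scalars and shading, rotations permute the diagrams with two $s$ transitively, and likewise those with one. After a rotation, the relation thus implies that, in $\Qc$, either $s_1s_2\in\Span\{\one,s_1,s_2,s_2s_1\}$ or $s_2\in\Span\{\one,s_1\}$. In both cases, $s_1s_2s_1$ and $s_2s_1s_2$ lie in $\Wc$.
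\end{proof}

\begin{lem}\label{lem:test}
Let $A$ be unshaded, and exclude the even case with $d=2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is of braid type;
\item[(b)] $s_1s_2s_1-s_2s_1s_2=\lambda X$ in $\Qc$;
\item[(c)] $(X^2-\chi)[s_1,s_2]=0$ in $\Qc$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{tri}, (b) says that $X^3=\chi X$. It implies (a), and it implies (c) since $[s_1,s_2]=[X,s_2]$.

Assume (c). By \eqref{comm}, the spectrum of $X^2$ lies in $\{0,\chi,4+\alpha^2\}$. As $\tr_\Qc\big(X^2(X^2-\chi)\big)=0$ and the trace is definite, the value $4+\alpha^2$ occurs only if it equals $\chi$. This gives (b).

Assume (a). Then $X^3$ is a combination of $\one,X,X^2,\Sigma$ and $[s_1,s_2]$, where $\Sigma=s_1+s_2-\alpha$. The subalgebra of $\Qc$ generated by $s_1,s_2$ is generated by two projections, so its simple blocks have size $1$ or $2$. On a block of size $1$, $X$ equals $0$ or $\pm\sqrt{4+\alpha^2}$. On a block of size $2$, the elements $\one,X,\Sigma,[s_1,s_2]$ form a basis, and $X$ has eigenvalues $\pm r$ with $0<r^2<4+\alpha^2$.

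If a block of size $2$ exists, the coefficients of $\Sigma$ and $[s_1,s_2]$ in $X^3$ must vanish, so $X$ has at most three eigenvalues. Since $\tr_\Qc X=0$, the values $\pm\sqrt{4+\alpha^2}$ occur together or not at all. Hence they do not occur, and $X^3=r^2X$. If there is no such block, then $X^3=(4+\alpha^2)X$. In either case, Lemma~\ref{lem:traces} gives $X^3=\chi X$.
\end{proof}

\Remark Liu's theorem \cite{Liu15} states that a singly generated YBR planar algebra is a quotient of an FC planar algebra, of a BMW planar algebra, or of the Liu planar algebra. In the first case, Lemma~\ref{lem:dep} and its proof put both $s_1s_2s_1$ and $s_2s_1s_2$ in $\Wc$, so any unshaded description is of braid type. The other two families have standard unshaded descriptions \cite[Sections 6 and 7]{PR23}. These are of braid type, by the braid relation and by definition, respectively. An unshaded description is additional data \cite{LMP17}, which is why Theorem~\ref{thm:1} is phrased in terms of braid type.

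\section{Baxterisation}\label{Sec:Bax}

In this section, $A$ is of braid type. The $R$-operators below are essentially those of \cite{DiF98,CGX91,PR23}. We verify the YBE directly from \eqref{rels}, so that degenerate parameters and both signs of $d$ are covered.

In the even case, choose real $p,k$ with
\begin{equation}\label{pk}
 p^2=\alpha p+1,\qquad (d-2)k=\alpha+p.
\end{equation}
For $d=2$, we take $p=-\alpha$, and $k$ is arbitrary. Put $\beta=2k+\alpha$, $\theta=k+p$, $\mu=\beta\theta/d$, and
\begin{equation}\label{Reven}
 S=s+k(\one+e),\qquad R(x)=\one+xS+\mu x^2e .
\end{equation}
For $d\neq2$, \eqref{pk} gives $\Gamma_p=(d-2)\big[(a-kc)(b-kc)-\mu c^2\big]$. So $R(x)$ parameterises this conic if $\mu\neq0$, and it parameterises the component through $\one$ if $\mu=0$.

In the odd case, put $k=\pm1/d$, $\beta=0$, $\mu=1/d^2$, and
\begin{equation}\label{Rodd}
 S=s+ke,\qquad R(x)=\one+xS .
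\end{equation}

\begin{prop}\label{prop:YBE}
With $z=(x+y+\beta xy)/(1-\mu xy)$, we have
\begin{equation}\label{YBE}
 R_1(x)R_2(z)R_1(y)=R_2(y)R_1(z)R_2(x).
\end{equation}
\end{prop}
\begin{proof}
Suppose that, in some quotient of $A_3$, $R(x)=\one+xS$, that $S^2-\beta S$ is a scalar, and that
\begin{equation}\label{Hecke}
 S_1S_2S_1-S_2S_1S_2=\mu(S_1-S_2).
\end{equation}
The two sides of \eqref{YBE} then differ by $(x+y+\beta xy-z+\mu xyz)(S_1-S_2)=0$. These hypotheses hold in $\Qc$. Indeed, \eqref{Hecke} follows there from Lemma~\ref{lem:test}(b), using $\mu=\lambda+k\alpha+k^2$ in the even case, and it is trivial in the even case with $d=2$. It remains to consider $\Vc$.

In the odd case, $S_1$ and $S_2$ are self-adjoint involutions, each with eigenvalues $kd,1,-1$ on $\Vc$. So $S_1-S_2$ has rank at most $2$ and trace $0$ on $\Vc$, while \eqref{action} gives $\Tr_\Vc(S_1-S_2)^2=6-2k^2$. Thus $(S_1-S_2)^3=(3-\mu)(S_1-S_2)$, which is \eqref{Hecke}.

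In the even case, put $\gamma=\theta(\theta-\beta)$ and $v=S_2v_1=S_1v_2$. We have
\[
 Se=(\beta+\theta)e,\qquad S^2=\beta S+\gamma+2\mu e,\qquad e_iv=(\beta+\theta)v_i\quad(i=1,2).
\]
It follows that $R(y)e=(1+\beta y)(1+\theta y)e$ and that, for all $x,z$,
\[
 R_1(z)R_2(x)v_1=(1+\beta z+\mu xz)\big[(1+\theta z+\mu xz)v_1+xv\big]+x(\gamma z+\mu x)v_2 .
\]
Now take $z$ as stated, and let $g=(1+\beta x+\mu x^2)/(1-\mu xy)$. Then
\[
 1+\beta x+\mu xz=g,\qquad 1+\beta z+\mu xz=(1+\beta y)g,\qquad z-x=yg.
\]
Using these identities, both sides of \eqref{YBE} are found to send $v_1$ to
\[
 (1+\beta y)(1+\theta y)\big\{g\big[(1+\theta x+\mu xz)v_1+zv\big]+z(\gamma x+\mu z)v_2\big\}.
\]
Let $W(x,y)$ be the difference of the two sides, acting on $\Vc$. Its transpose with respect to the symmetric bilinear form underlying $\langle\cdot,\cdot\rangle$ is $W(y,x)$. Its conjugate by the involution $v_1\leftrightarrow v_2$, $v_3\mapsto v_3$ is $-W(y,x)$. So $W(x,y)$ and its transpose annihilate both $v_1$ and $v_2$, and $W(x,y)$ is a multiple of the projection onto $v_3$. That projection is fixed by both operations, whence $W(x,y)=0$.
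\end{proof}

\begin{prop}\label{prop:commute}
The operators $T_n(R(x))$, $x\in\Cbb$, commute for every $n$.
\end{prop}
\begin{proof}
First, take the even case with $\theta=0$. Then $\mu=0$, and $P=S/\beta$ is a projection; here, $\beta\ne0$ because the eigenvalues $\theta$ and $\beta-\theta$ of $S$ are distinct. By \eqref{YBE}, $P_1P_2P_1=P_2P_1P_2$, which gives $[P_1,P_2]^*[P_1,P_2]=0$. Since $\tau(P_n)$ is a scalar, $T_n(R(x))$ lies in the commutative algebra generated by the $P_i$.

In the remaining cases, we use Sklyanin's argument \cite{Sklyanin88}. Let $x,y$ be generic, and put
\[
 R=R(x),\qquad R'=R(y),\qquad Y=R(z),\qquad Z=R\Big(\frac{x-y}{1+\beta y+\mu xy}\Big).
\]
Then $Z$ is invertible. So is the rotation of $Y$, whose eigenvalues are $z(\mu z+\theta)$, $z(\mu z+\beta-\theta)$, $\mu z^2+(\beta+\theta)z+d$ in the even case, and $z(k\pm\mathrm{i})$, $kz+d$ in the odd case. By \eqref{YBE},
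\[
 R_1Y_2R_1'=R_2'Y_1R_2,\quad R_1'Y_2R_1=R_2Y_1R_2',\quad Z_1R_2R_1'=R_2'R_1Z_2,\quad Z_2R_1R_2'=R_1'R_2Z_1 .
\]
Define $J_1=\one$ and $J_{i+1}=R_iJ_iR_i$, and define $J_i'$ likewise from $R'$. We claim that $Z_iJ_iY_iJ_i'=J_i'Y_iJ_iZ_i$. This holds for $i=1$. The four relations give the induction step:
\begin{align*}
 Z_{i+1}J_{i+1}Y_{i+1}J'_{i+1}&=R_i'R_{i+1}(Z_iJ_iY_iJ_i')R_{i+1}R_i'\\
 &=R_i'R_{i+1}(J_i'Y_iJ_iZ_i)R_{i+1}R_i'=J'_{i+1}Y_{i+1}J_{i+1}Z_{i+1}.
\end{align*}
As in the proof of Lemma~\ref{lem:closure}, invertibility of the rotation of $Y$ provides $\overline Y\in A_2$ with $\tau(\overline Y_iBY_i)=\tau(B)$ for all $B\in A_i$. For $i=n+1$, we get
\[
 T_n(R')T_n(R)=\tau\tau(\overline Y_iJ_i'Y_iJ_i)=\tau\tau(\overline Y_iZ_iJ_iY_iJ_i'Z_i^{-1})=T_n(R)T_n(R').
\]
In the last step, $Z_i^{-1}$ is moved around the two closed strands and through $\overline Y_i$. The identity extends to all $x,y$ by continuity.
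\end{proof}

In the even case, rotating the two rows of \eqref{Tn} by $\pi$ gives an anti-automorphism of $A_n$ under which, up to a fixed sign,
\begin{equation}\label{flip}
 T_n(a\one+be+cs)\longmapsto T_n(b\one+ae+cs).
\end{equation}
For $\mu=0$, this interchanges the two components of $\Gamma_p$. Commutativity for all $n$ is thus established on every curve in Theorem~\ref{thm:2}.

\Remark The line with $\theta=0$ and its image under \eqref{flip} occur in the FC algebra. They are absent from \cite{PR23}, where the YBEs are accompanied by inversion identities.

\section{Commuting curves}\label{Sec:Curves}

Let $A$ be any unshaded singly generated planar algebra, and let $C$ be a commuting curve. We first determine $C$ from the action on $\Vc$ alone. The starting point is that $C$ must meet the TL line $c=0$. On that line, Lemma~\ref{lem:closure} gives, up to an additive scalar,
\[
 T_3=l_em_e\big[(a^2+b^2)(e_1+e_2)+ab\{e_1,e_2\}\big].
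\]
This operator is diagonal in the basis $v_+,v_-,v_3$. Its eigenvalue on $v_\pm$ exceeds that on $v_3$ by
\begin{equation}\label{gap}
 l_em_e(d\pm1)(a^2\pm ab+b^2).
\end{equation}
If \eqref{gap} is nonzero at a point of $C$ with $c=0$, then the two matrix entries of $T_3$ linking $v_\pm$ with $v_3$ vanish on all of $C$. We write $w=a^2+dab+b^2$, and we denote points of $\Pbb(A_2)$ by $(a,b,c)$.

\subsection{The even case}

Here, we assume $d\neq2$, so $d$ is real with $d^2\geq3$ and $d^2\ne4$.

Since $R_2L_1R_2e_1=B_2e_1$ for some $B\in A_2$, and $\Ec(B_2)e_1=s_1B_2e_1$, Lemma~\ref{lem:closure} yields
\begin{equation}\label{Tv1}
 T_3v_1=(m_e+m_1e_1+m_ss_1)R_2L_1R_2v_1 .
\end{equation}
Write $R_2L_1R_2v_1=\sum_j\eta_jv_j$ and $T_3v_1=\sum_j\zeta_jv_j$. From \eqref{lm} and \eqref{action}, we find
\begin{align}
 \eta_2&=b(2a+db)w+\big[(2-\tfrac1d)a^2+(2d+1-\tfrac4d)ab+(d-\tfrac1d)b^2\big]c^2\nonumber\\
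 &\qquad+\alpha\big[(1-\tfrac2d)a+(d-\tfrac2d)b\big]c^3-\tfrac1d(1+\alpha^2)c^4,\label{eta2}\\
 \eta_3/c&=(2a+db)w+(2-d)a^2b+3\alpha a(a+b)c\nonumber\\
 &\qquad+\big[(1+3\alpha^2-\tfrac2d)a+(\alpha^2-\tfrac1d)b\big]c^2+\alpha(1+\alpha^2-\tfrac1d)c^3,\label{eta3}\\
 \zeta_2&=m_e\eta_2+m_s\eta_3,\qquad \zeta_3=m_s\eta_2+(m_e+\alpha m_s)\eta_3 .\label{zeta}
\end{align}
Let a hat denote the exchange $a\leftrightarrow b$. For real $a,b,c$, the operator $T_3$ is self-adjoint, so \eqref{flip} composed with $*$ gives $T_3v_2=\hat\zeta_2v_1+\hat\zeta_1v_2+\hat\zeta_3v_3$. Self-adjointness also gives $\zeta_1+d\zeta_2=\hat\zeta_1+d\hat\zeta_2$. By \eqref{Tv1}, $d\zeta_1+\zeta_2=\langle v_1,T_3v_1\rangle=\tau(L)\,\tau\tau(LM)$, which is symmetric in $a,b$ as well. Hence $\hat\zeta_1=\zeta_1$ and $\hat\zeta_2=\zeta_2$.

Putting $t_\pm=\zeta_3\pm\hat\zeta_3$, we obtain
\begin{equation}\label{arrow}
 T_3v_\pm=(\zeta_1\pm\zeta_2)v_\pm+t_\pm v_3,\qquad T_3v_3=\kappa_+t_+v_++\kappa_-t_-v_-+\omega v_3,
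\end{equation}
with $\kappa_\pm=(d\mp1)/(2d)\neq0$. These are polynomial identities, so they hold for complex $a,b,c$. The polynomial $\omega$ is not determined by the relations \eqref{rels}, and we will not need it.

Expanding \eqref{zeta} gives the key factorisation
\begin{equation}\label{factor}
 t_-=(d+1)\,c\,(a-b)\,\Gamma_{p}\Gamma_{p'},
\end{equation}
where $p,p'$ are the two roots of $p^2=\alpha p+1$. Explicitly,
\begin{align*}
 \Gamma_p\Gamma_{p'}&=(d-2)^2a^2b^2-3\alpha(d-2)ab(a+b)c
 +\big[(2\alpha^2-1)(a^2+b^2)+(\alpha^2(6-d)-4+\tfrac4d)ab\big]c^2\\
 &\qquad+\alpha(\alpha^2-2+\tfrac3d)(a+b)c^3+\big(\tfrac1{d^2}-\alpha^2\tfrac{d-1}{d}\big)c^4 .
\end{align*}
Let $f_\pm$ be the restriction of the quintic $t_\pm/c$ to $c=0$. With $\sigma=a^2+b^2$, we have
\begin{align*}
 f_-&=(d+1)(d-2)^2a^2b^2(a-b),\\
 f_+&=(a+b)\big[4d\sigma^2+(4d^2+8)\sigma ab+(d^3-d^2+4d+4)a^2b^2\big].
\end{align*}
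The following values of $f_+$ are all nonzero:
\begin{equation}\label{table}
\begin{array}{c|c}
 (a,b)& f_+\\ \hline
 (1,0),\ (0,1)& 4d\\
 (d,-2),\ (-2,d)& -4d^2(d-2)^2(d+2)\\
 a^2-ab+b^2=0& (d+2)(d^2+d+6)a^2b^2(a+b)\\
 (1,1)& 2(d+2)(d^2+5d+10)
\end{array}
\end{equation}
The first two rows list the zeros of $l_em_e$ on the TL line.

\begin{prop}\label{prop:even}
In the even case with $d\ne2$, every commuting curve is a component of $\Gamma_p$ or $\Gamma_{p'}$.
\end{prop}
\begin{proof}
The curve $C$ is not the line $a=b$. Otherwise, \eqref{gap} at $(1,1,0)$ would force $t_+$ to vanish on $C$, contrary to the last row of \eqref{table}. By \eqref{factor}, it thus suffices to show that $t_-$ vanishes on $C$. Suppose that it does not.

By \eqref{gap}, each point of $C$ on the TL line satisfies $l_em_e(a^2-ab+b^2)=0$. By \eqref{table}, $f_+\neq0$ there, so $t_+$ does not vanish on $C$ either. Applying \eqref{gap} with the other sign, we see that $l_em_e=0$ at each such point.

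Let primes denote values at a second point of $C$. By \eqref{arrow}, commutativity gives
\[
 t_+t_-'=t_+'t_-,\qquad t_\pm'(\omega-\zeta_1\mp\zeta_2)=t_\pm(\omega'-\zeta_1'\mp\zeta_2').
\]
So $t_-$ and $\zeta_2$ are constant multiples of $t_+$ on $C$. The constant $t_-/t_+$ is nonzero and equals $f_-/f_+$ at each point of $C$ on the TL line. That ratio is $0$ at $(1,0)$ and $(0,1)$, it is $-(d+1)$ at $(d,-2)$, and it is $d+1$ at $(-2,d)$. Hence $C$ meets the TL line in a single point. By \eqref{flip}, we may assume that this point is $(d,-2,0)$.

On $C$, we now have $t_-=-(d+1)t_+$. Since $t_+=2\zeta_3-t_-$, this means that $C$ is a component of the quintic
\[
 F=2\zeta_3/c-d(a-b)\Gamma_p\Gamma_{p'} .
\]
From \eqref{eta2}--\eqref{zeta}, at $(d,-2,0)$, we have
\[
 \partial_aF=-64(d-2),\qquad \partial_cF=-16\alpha d^2(d-2).
\]
So $F$ meets the TL line transversally at this point. By B\'ezout's theorem, $C$ has degree $1$. It is therefore the tangent line, $b=-2$, $a=d-\frac14\alpha d^2c$. Along this line, modulo $c^3$,
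\begin{align*}
 \eta_2&=(4-d^2)\big[\alpha d^2c+(2-\tfrac1d)c^2\big],\\
 \eta_3/c&=2d^2(d-2)+\tfrac12\alpha d(d-2)(6+2d-d^2)c\\
 &\qquad+\big[d-2+\tfrac2d+\tfrac18\alpha^2(d^5-2d^4-12d^3+12d^2+24d-16)\big]c^2 .
\end{align*}
On $C$, $\zeta_2$ is a constant multiple of $\zeta_3=-\frac d2t_+$. The terms of order $c$ show that the constant is $-\frac12\alpha(d+2)$. With $\nu=\frac14\alpha^2d^2$, the terms of order $c^2$ are
\[
 F=\tfrac{d-2}{d}(U_1+\nu V_1)c^2+O(c^3),\qquad
 \zeta_2+\tfrac12\alpha(d+2)\zeta_3=(d-2)(U_2+\nu V_2)c^2+O(c^3),
\]
where
\begin{align*}
 U_1&=3d^4-4d^3-4d^2+32d-16,& V_1&=d^6-10d^4-4d^3+40d^2-16d-96,\\
 U_2&=-2d^4-3d^3+2d^2+12d-8,& V_2&=-d^5+14d^3+20d^2-24d-48 .
\end{align*}
Both terms must vanish. This is impossible, because
\[
 U_1V_2-U_2V_1=2d(d-2)(d+1)^2\big[d^2(d^2-3)^2+7d^2+32\big]\neq0 .\qedhere
\]
\end{proof}

\subsection{The odd case}

Here, $m_s=0$, so Lemma~\ref{lem:closure} shows that, up to an additive scalar,
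\[
 T_3=m_eG,\qquad G=R_2L_1R_2+m_1L_1 .
\]

\Remark On the conic $m_e=0$, the same lemma gives $T_n=m_1T_{n-1}$. Every $T_n$ is then a scalar, whether or not $A$ is YBR. This is why scalar transfer operators are excluded in our definitions.

\begin{prop}\label{prop:odd}
In the odd case, every commuting curve is one of the lines $c=\pm db$.
\end{prop}
\begin{proof}
As $m_e$ does not vanish identically on $C$, the operators $G$ commute on $C$. By \eqref{action}, the coefficient of $v_3$ in $Gv_j$, $j=1,2$, is $c(\phi_j+\epsilon\psi_j)$, where
\begin{align*}
 \phi_1&=2a(a^2+c^2)+(da+b)l_e,& \psi_1&=-2a(ab+c^2/d),\\
 \phi_2&=(a+db)l_e,& \psi_2&=-2a(w+c^2).
\end{align*}
Self-adjointness for real $a,b,c$ gives the polynomial identity $\langle v_j,Gv_3\rangle=(d-1/d)\,c\,(\phi_j-\epsilon\psi_j)$.

Let $(a,b,0)\in C$, and suppose $l_e\neq0$ there. For $G$, \eqref{gap} holds without the factor $m_e$. So for each sign with $a^2\pm ab+b^2\neq0$, both $\phi_1\pm\phi_2$ and $\psi_1\pm\psi_2$ vanish on $C$. If $a=0$, this contradicts $\phi_1+\phi_2=d(d+1)b^3$. If $a\neq0$, we use $\psi_1\pm\psi_2=-2a(ab\pm w)$ to find that
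\[
 \frac ab+\frac ba\in\{-1,-1-d\}\cap\{1,1-d\}.
\]
This forces $d=2$ and $a^2+ab+b^2=0$. But then $\phi_1-\phi_2=2a^2b\neq0$, again a contradiction. Hence $C$ meets the TL line only in $(1,0,0)$ or $(d,-2,0)$.

Put $\tilde\phi_1=d\phi_1-\phi_2$ and $\tilde\phi_2=d\phi_2-\phi_1$. The $(v_3,v_3)$ entry of $[G,G']$ is a nonzero constant times $cc'$ times
\begin{equation}\label{skew}
 \psi_1\tilde\phi_1'+\psi_2\tilde\phi_2'-\psi_1'\tilde\phi_1-\psi_2'\tilde\phi_2 ,
\end{equation}
so \eqref{skew} vanishes on $C\times C$. If $(1,0,0)\in C$, we take it as the primed point. Then \eqref{skew} becomes
\[
 2\big(d^2b^2-c^2\big)\big(2a+(d-\tfrac1d)b\big).
\]
The last factor is nonzero at $(1,0,0)$, so $C$ is one of the stated lines.

Otherwise, $C$ meets the TL line only at $(d,-2,0)$. With this as the primed point, \eqref{skew} equals $-2d$ times
\[
 (2a+db)\big[4a^2+2d(d^2-2)ab+(d^2-1)(d^2-4)b^2\big]+c^2\big[10a-(d-\tfrac1d)(d^2-4)b\big].
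\]
At $(d,-2)$, the first bracket is $16-8d^2\neq0$. As before, $C$ must be the tangent line $2a+db=0$. However, the second bracket at $(d,-2)$ is $2(d^4+4)/d\neq0$, so the cubic does not vanish on that line.
\end{proof}

\subsection{From commutativity to the Yang--Baxter relation}

\begin{prop}\label{prop:braid}
If $A$ has a commuting curve, then $A$ is of braid type.
\end{prop}
\begin{proof}
In the even case with $d=2$, this follows from Lemma~\ref{lem:traces} and \eqref{tri}. Otherwise, Propositions~\ref{prop:even} and \ref{prop:odd} apply. The conic $\Gamma_p$ meets the TL line only at $\one$ and $e$, so by \eqref{flip}, we may assume that $\one\in C$. Near this point, $C$ is given by $a=1$, $b=kc+O(c^2)$, with $k$ as in \eqref{pk} or \eqref{Rodd}. Let $J=R_2R_1^2R_2$. Then
\[
 \frac{T_3}{m_e}=J+\frac{m_1\tau(J)+m_s\Ec(J)}{m_e},\qquad J=\one+2c\big(k(e_1+e_2)+s_1+s_2\big)+O(c^2).
\]
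Here, $m_e=d+O(c)$ and $m_1=(k^2+1)c^2+O(c^3)$. In the even case, $m_s=(2k+\alpha)c^2+O(c^3)$.

The Taylor coefficients of $T_3/m_e$ commute with one another. In $\Qc$, the coefficient of $c$ is $2(s_1+s_2)$. Up to a scalar term, half the coefficient of $c^3$ is
\[
 s_2s_1s_2+\tfrac12\{s_1^2,s_2\}+(k^2+1)s_1+\varrho s_2,
\]
where $\varrho=(2k+\alpha)(k+\alpha)/d$ in the even case and $\varrho=0$ in the odd case. We now discard multiples of $\one$, $s_1+s_2$ and $\{s_1,s_2\}$, which commute with $s_1+s_2$. By \eqref{tri}, what remains is
\[
 (3+\alpha^2-k^2+\varrho-X^2)\,s_2 .
\]
By \eqref{pk} and \eqref{lambda}, $k^2-\varrho=\lambda$. Hence $(X^2-\chi)[s_1,s_2]=0$ in $\Qc$, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and \ref{thm:2}]
Theorem~\ref{thm:2} follows from Propositions~\ref{prop:commute}, \ref{prop:even} and \ref{prop:odd}, together with \eqref{flip}. Here, we note that $T_3(R(x))$ is not always a scalar, as its derivative at $x=0$ is $2d(S_1+S_2)$ plus a scalar. The same facts give (iii)$\Rightarrow$(ii) in Theorem~\ref{thm:1}, also for $d=2$. The implication (ii)$\Rightarrow$(i) is trivial.

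Assume (i), and let $\mathcal U$ be the span of the commuting operators $T_3(u)$. The set $\{R\,|\,T_3(R)\in\mathcal U\}$ is cut out of $\Pbb(A_2)$ by forms of degree $6$. If they all vanish identically, any line through one of the $37$ given points is a commuting curve. Otherwise, divide them by their greatest common divisor. By B\'ezout's theorem, the quotients have at most $36$ common zeros. So one of the $37$ points lies on an irreducible component of the divisor, and this component is a commuting curve. Proposition~\ref{prop:braid} now gives (iii).
\end{proof}

\section{Shaded planar algebras}\label{Sec:Shaded}

We now prove Theorem~\ref{thm:4}, with the original signs of $e$ and $\tau$ restored.

Suppose first that $A$ is YBR. If it is of BMW or Liu type, then it has an unshaded description of braid type, and Section~\ref{Sec:Bax} supplies a regular model. If it is of FC type, with possibly unequal loop weights, let $P_\pm\in A_{2,\pm}$ be its generating projections. The $P_i$ commute and $\tau(P_i)$ is a scalar \cite{BJ97}, so $R_\pm(u)=\one+uP_\pm$ is a regular model whose transfer operators commute for all $n$. Baxterisations of the FC algebras are constructed in \cite{DiF98}.

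For the converse, we need the following lemma.

\begin{lem}\label{lem:inj}
Let $K\in A_{4,+}$ act trivially on the first strand, and suppose it commutes with $h_1$ for some non-scalar $h\in A_{2,+}$. Then $K$ acts trivially on the second strand, or $A$ is YBR.
\end{lem}
\begin{proof}
The set $\mathcal C=\{x\in A_{2,+}\,|\,[x_1,K]=0\}$ is a unital subalgebra of dimension at least $2$. If it contains $e$, then $\delta Ke_1=e_1Ke_1$. Closing the first strand on the left shows that $K$ is trivial on the second strand.

Otherwise, $\mathcal C=\Span\{\one,P\}$ for a projection $P\neq\one$ with $Pe=e$. Attaching a $2$-box to the two left nodes of $x$ preserves $\mathcal C$. So the one-click rotation $\mathcal F$ maps $\mathcal C$ onto an ideal of $A_{2,-}$, which is spanned by $e$ and a minimal projection $q$ orthogonal to $e$. Write $\mathcal F(P)=\lambda_0e/\delta+\lambda_1q$. Evaluating $\tr(\mathcal F(P)e)$, $\tr\,\mathcal F(P)$ and $\tr(\mathcal F(P)^*\mathcal F(P))$ gives
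\[
 \tr P=\delta\lambda_0,\qquad \delta=\lambda_0+\lambda_1\tr\,q,\qquad \tr P=\lambda_0^2+|\lambda_1|^2\tr\,q .
\]
Since $\lambda_0<\delta$, it follows that $\lambda_1=\lambda_0$. Thus $P$ is a biprojection, meaning that $\mathcal F(P)$ is also a multiple of a projection, and $P$ is not a TL element. A biprojection generates a quotient of an FC planar algebra \cite{Bisch94,BJ97}, which is YBR.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:4}]
After rescaling, $R_\pm=\exp B_\pm$, where $B_\pm(u)\in\Span\{e,s_\pm\}$ and
\[
 B_\pm=u^{n_\pm}h_\pm+O(u^{n_\pm+1}),\qquad h_\pm=b_\pm e+c_\pm s_\pm\neq0 .
\]
We write $h_i$ for the appropriately shaded element at position $i$. The Taylor coefficients of $\tilde T=T_4/\tau(R_4^2)$ commute with one another.

\smallskip\noindent\textit{Unequal orders.}
If $n_+<n_-$, then $\tilde T=R_1^2R_3^2+2u^{n_-}h_2+O(u^{n_-+1})$. If $n_-<n_+$, then $\tilde T=R_2^2+2u^{n_+}(h_1+h_3)+O(u^{n_++1})$. Either way, $[h_1+h_3,h_2]=0$, and applying $\tau$ gives $[h_1,h_2]=0$. As $[e_1,e_2]\neq0$, Lemma~\ref{lem:dep} shows that $A$ is YBR.

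From here on, $n_+=n_-=m$. Then $H=h_1+h_2+h_3$ commutes with every $T_4(u)$.

\smallskip\noindent\textit{The case $c_+=c_-=0$.}
Consider the lowest order in $u$ at which $R_+$ or $R_-$ has an $s$-component, and let $g_\pm$ be the coefficients of $s_\pm$ at this order. Modulo TL elements, the corresponding coefficient of $T_4$ is $2\delta(g_+s_1+g_-s_2+g_+s_3)$. Taking its commutator with $H$ and applying $\tau$, we see that $b_+g_-[e_1,s_2]+b_-g_+[e_2,s_1]$ is a TL element. Lemma~\ref{lem:dep} applies again.

\smallskip\noindent\textit{The case $(c_+,c_-)\ne(0,0)$.}
Let $J=R_3R_2R_1^2R_2R_3$. Then $T_4=\tau(R_4JR_4)$ is a scalar multiple of $J$ plus $\tau\big((R_4-\one)J(R_4-\one)\big)$. Hence,
\[
 \tilde T=J+u^{3m}D+O(u^{3m+1}),
\]
where $D$ is a sum of $2$-boxes at positions $1,2,3$. Put $o_i=[h_i,h_{i+1}]$. By the symmetric Baker--Campbell--Hausdorff formula, the coefficient of $u^{3m}$ in $\log\tilde T$ is a sum of $2$-boxes plus
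\[
 N=\tfrac23[h_1,o_1]+\tfrac13[h_2,o_1]+\tfrac23[h_1+h_2,o_2]+\tfrac13[h_3,o_2].
\]
This coefficient commutes with $H$.

We collect the terms of $3[H,N]$ that contain both $h_1$ and $h_3$, using $[h_1,h_3]=0$ and the Jacobi identity. The terms quadratic in $h_1$ cancel. Those quadratic in $h_2$ add up to $3[h_1,[h_2,o_2]]$, and those quadratic in $h_3$ to $3[h_1,[h_3,o_2]]$. Therefore, with
\[
 K_0=[h_2+h_3,[h_2,h_3]],
\]
the commutator $[h_1,K_0]$ is a sum of elements that are trivial on the first or on the last strand.

Let $E_l$ and $E_r$ be the commuting conditional expectations onto these two kinds of elements, and put $K=K_0-E_rK_0$. Applying $(1-E_l)(1-E_r)$ gives $(1-E_l)[h_1,K]=0$. Since $E_lh_1$ is a scalar, $E_l[h_1,K]=0$ as well, so $[h_1,K]=0$. By Lemma~\ref{lem:inj}, we may assume that $K$ is a $2$-box at position $3$. We arrive at the Reshetikhin-type condition that $K_0$ is a sum of $2$-boxes at positions $2$ and $3$.

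This is a relation on the three strands $2,3,4$. If $c_+c_-\neq0$, it implies that
\[
 c_+s_3s_2s_3-c_-s_2s_3s_2\in\Wc,
\]
which gives \eqref{YBR}. If exactly one of $c_\pm$ vanishes, it is a relation among the $14$ diagrams in which $s_2e_3s_2$ or $s_3e_2s_3$ has nonzero coefficient, and Lemma~\ref{lem:dep} applies.
\end{proof}

\section{Polynomial integrability}\label{Sec:Pol}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The curve $C$ has a polynomial parameterisation with real coefficients, namely \eqref{Reven}, its image under $a\leftrightarrow b$, or \eqref{Rodd}. So $T_n(x)$ is a polynomial in $x$ that is self-adjoint for real $x$. Its coefficients are therefore self-adjoint, and they commute by Theorem~\ref{thm:2}. The spectral theorem gives
\[
 T_n(x)=\sum_j\Lambda_j(x)\pi_j ,
\]
where the $\pi_j$ are orthogonal projections summing to $\one$, and the $\Lambda_j$ are pairwise distinct polynomials. For all but finitely many $x_0$, the numbers $\Lambda_j(x_0)$ are pairwise distinct. Every $\pi_j$ is then a polynomial in $T_n(x_0)$. So is $T_n(x)$ for every complex $x$, and so is its limit at the remaining point $x=\infty$ of $C$ after rescaling.
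\end{proof}

\section{Discussion}\label{Sec:Disc}

For proper homogeneous models built from a singly generated planar algebra, we have seen that the Yang--Baxter relation is a consequence of integrability itself, and that it is already forced on three strands. The algebra excluded from Theorems~\ref{thm:2} and \ref{thm:3} is a real exception. For $(\delta,\epsilon)=(2,1)$, the parameter $k$ in \eqref{pk} is free, so there are infinitely many commuting curves. Theorem~\ref{thm:1} covers this algebra, but we have not listed all of its curves.

The restriction to one generator cannot be lifted. Consider the planar algebra of the seven-dimensional representation of $U_q(\mathfrak g_2)$, for generic $q>0$. It has $\dim A_2=4$, each $A_n$ is generated by braid generators \cite{Morrison09}, and it carries the solvable model of \cite{Kuniba90}. If it were YBR, then $A_3$ would be spanned by the products $x_1y_2z_1$. This would give $\dim\pi_1A_3\pi_1\leq4$ for the projection $\pi\in A_2$ onto the $27$-dimensional summand. However, $27\otimes7=7\oplus14\oplus27\oplus64\oplus77$ has five summands.

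One question remains open here. Theorem~\ref{thm:4} assumes a regular point, whereas Theorem~\ref{thm:1} does not. The homogeneous argument uses that every curve in $\Pbb(A_2)$ meets the TL line. A curve in $\Pbb(A_{2,+})\times\Pbb(A_{2,-})$ need not meet the product of the two TL lines, and we do not know whether a singly generated planar algebra that is not YBR can carry a non-degenerate checkerboard model without a regular point.

\end{document}
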